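\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Tail Optimality of Principal Components\\ for Sparse Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper identifies the orthonormal basis in which a Gaussian signal is sparsest when rare events are taken into account. For every separable cost that is concave in the squared coefficients, including hard thresholding and $\ell_p$ costs with $p\le2$, the Karhunen--Lo\`eve basis optimizes all exponential moments of both signs, with constant one and for every covariance. Consequently this basis has the best error exponents for $k$-term approximation in both tails. This is the large deviations form of a question of Mallat and Zeitouni; their original conjecture, about the mean error, remains open. The results come from one inequality: if $\log\rho(\sqrt z)$ is concave in $z$, then the integral of $e^{-\langle Ax,x\rangle/2}\prod_i\rho(x_i)$ is smallest, among symmetric matrices with a given spectrum, when $A$ is diagonal. If $\log\rho(\sqrt z)$ is convex, it is largest there. The weight $\rho$ need not be log-concave or unimodal. The inequality extends the section theorems of Vaaler and Meyer--Pajor from subspaces to arbitrary covariances.
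\end{abstract}

\section{Introduction}

A transform coder expands a signal in an orthonormal basis and stores the coefficients that matter. The basis is fixed in advance, while the coefficients are selected after the signal has been seen. Both the error and the storage cost are therefore random, which raises several design questions.
\begin{itemize}
\item Which basis gives the smallest cost on average?
\item Which basis makes an unacceptably large error least likely?
\item Does the answer depend on how sparsity is measured, or on how much weight is put on rare events?
\end{itemize}
If the retained coordinates must also be fixed in advance, the classical answer to the first question is the eigenbasis of the covariance, called the Karhunen--Lo\`eve (KL) basis. Mallat and Zeitouni \cite{MZ} asked whether this basis stays optimal for Gaussian signals when the selection is adaptive.

We answer the second and third questions for Gaussian signals, in terms of exponential moments and error exponents. The difficulty is dependence. Outside the KL basis the coefficients are correlated, and an exponential moment depends on their whole joint law. Correlation inequalities such as those of \v{S}id\'ak and Royen concern weights that decrease away from the origin, whereas the weight that describes a large error increases. We prove a comparison that covers both kinds and depends on the covariance only through its spectrum.

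\subsection{Nonlinear approximation of Gaussian signals}\label{sec:setup}

Let $Y\sim\Nn(0,\Sigma)$ be the vector of coefficients of a signal in some orthonormal basis of $\R^n$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Sigma$. The coefficients in the KL basis form a vector
\[
X\sim\Nn\big(0,\diag(\lambda_1,\dots,\lambda_n)\big).
\]
The letters $X$ and $Y$ keep this meaning throughout.

For $1\le k<n$, let $\sigma_k(y)$ be the sum of the $n-k$ smallest of the numbers $y_i^2$. This is the squared error left after keeping the $k$ largest coefficients. The Mallat--Zeitouni conjecture states that
\begin{equation}\label{eq:MZ}
\E\,\sigma_k(X)\le \E\,\sigma_k(Y).
\end{equation}
One may instead charge a price $\tau\ge0$ for each retained coefficient. The best rule is then hard thresholding, and its total cost is
\[
S_\tau(y)=\min_{c\in\R^n}\big(\|y-c\|_2^2+\tau\|c\|_0\big)=\sum_{i=1}^n\min(y_i^2,\tau).
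\]
Write $N_\tau(y)=\#\{i:y_i^2>\tau\}$. The function $\tau\mapsto S_\tau(y)$ is concave with right derivative $N_\tau(y)$. Hence
\begin{equation}\label{eq:dual}
\sigma_k(y)=\max_{\tau\ge0}\big(S_\tau(y)-k\tau\big).
\end{equation}
The maximum is attained at the $(k+1)$st largest $y_i^2$, and at every $\tau$ with $N_\tau(y)=k$.

The inequality $\E S_\tau(X)\le\E S_\tau(Y)$ is elementary. It involves only the marginals, and the diagonal of $\Sigma$ is majorized by its spectrum. In contrast, $\E e^{\theta S_\tau(Y)}$ is the integral of a product against a correlated Gaussian density. We study such integrals. We do not prove \eqref{eq:MZ} itself.

\subsection{Precise bounds on Gaussian integrals using tilted eigenvalues}

Let $\mu$ be an even measure on $\R^n$ that is not supported on a hyperplane. Assume that $\int e^{-a\|x\|_2^2/2}d\mu<\infty$ for all $a>a_*$, where $a_*\ge-\infty$. For a symmetric matrix $A$ with eigenvalues $a_1\ge\dots\ge a_n>a_*$, put
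\[
Z(A)=\int e^{-\langle Ax,x\rangle/2}\,d\mu(x).
\]
To see what controls $Z$, start from $A=aI$ and increase $A$ along a unit vector $u$. Then $\log Z$ falls at a rate equal to half the variance of $\langle u,x\rangle$ under the normalized measure $e^{-a\|x\|_2^2/2}d\mu$. Once $A$ is anisotropic, the corresponding variance is hard to compute. It turns out that isotropic weights are still enough, provided that we allow linear tilts.

\begin{definition}[Tilted eigenvalues]
For $a>a_*$ and $h\in\R^n$ let
\[
\Lambda_a(h)=\log\int e^{\langle h,x\rangle-a\|x\|_2^2/2}\,d\mu(x),\qquad C_a(h)=\nabla^2\Lambda_a(h).
\]
Thus $C_a(h)$ is the covariance matrix of the tilted probability measure. Its eigenvalues $c_1(a,h)\ge\dots\ge c_n(a,h)>0$ are the \emph{tilted eigenvalues} of $\mu$.
\end{definition}

\begin{theorem}\label{thm:master}
Let $s_1,\dots,s_n$ be continuous functions on $[a_n,a_1]$.
\begin{enumerate}
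\item[(a)] If $c_j(a,h)\le s_j(a)$ for all $j$, $h$ and $a\in[a_n,a_1]$, then
\[
\log Z(A)\ge\Lambda_{a_n}(0)-\frac12\sum_{j=1}^n\int_{a_n}^{a_j}s_j(a)\,da .
\]
\item[(b)] If $c_j(a,h)\ge s_j(a)$ for all $j$, $h$ and $a\in[a_n,a_1]$, then
\[
\log Z(A)\le\Lambda_{a_n}(0)-\frac12\sum_{j=1}^n\int_{a_n}^{a_j}s_{n+1-j}(a)\,da .
\]
\end{enumerate}
\end{theorem}

Neither bound involves the eigenvectors of $A$, and no convexity is required of $\mu$. Part (a) is the harder one. The natural interpolation produces an error term, the squared distance from the tilted barycenter to a spectral subspace of $A$. This term has the right sign for (b) and the wrong sign for (a). We remove it by minimizing $\Lambda_a$ over the directions orthogonal to the subspace. The minimization puts the barycenter into the subspace and replaces $C_a$ by a Schur complement, whose eigenvalues interlace those of $C_a$.

Section \ref{sec:results} states the consequences for sparse approximation, and Section \ref{sec:examples} illustrates them. Section \ref{sec:prior} reviews related work. Section \ref{sec:discussion} describes what remains open. The proofs are in Section \ref{sec:proofs}.

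\section{Theoretical results for sparse approximation}\label{sec:results}

Theorem \ref{thm:master} is sharp for a product measure with identical factors whose tilted variance is extremal at zero tilt. We first describe a broad class of such measures. We then treat a price per coefficient, a fixed budget, and more general weights.

\subsection{Product weights}

\begin{definition}
An even function $\rho:\R\to[0,\infty)$, not zero almost everywhere, is \emph{square-log-concave} if $z\mapsto\rho(\sqrt z)$ is log-concave on $(0,\infty)$, zeros being allowed. It is \emph{square-log-convex} if this function is positive and log-convex.
\end{definition}

The first class contains the indicator of $\{r\le|x|\le r'\}$, the powers $|x|^\alpha$ with $\alpha>0$, the double wells $e^{bx^2-x^4}$, and $e^{\theta\min(x^2,\tau)}$ with $\theta>0$. The second contains $e^{-|x|^p}$ with $0<p\le2$, all mixtures of centered Gaussian densities, and $e^{-\theta\min(x^2,\tau)}$.

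\begin{theorem}\label{thm:product}
Suppose that $m(a)=\int_\R e^{-ax^2/2}\rho(x)\,dx$ is finite for all $a>a_*$. Let $A$ be symmetric with eigenvalues $a_1,\dots,a_n>a_*$. If $\rho$ is square-log-concave, then
\begin{equation}\label{eq:product}
\int_{\R^n}e^{-\langle Ax,x\rangle/2}\prod_{i=1}^n\rho(x_i)\,dx\ \ge\ \prod_{j=1}^n m(a_j).
\end{equation}
If $\rho$ is square-log-convex, the reverse inequality holds. In both cases, unless $\rho(x)=ce^{bx^2}$ almost everywhere for some constants $b,c$, equality holds exactly when $A$ is diagonal.
\end{theorem}

Taking $A=\Sigma^{-1}$ and multiplying by $(2\pi)^{-n/2}\det(A)^{1/2}$ turns \eqref{eq:product} into
\begin{equation}\label{eq:prob}
\E\prod_{i=1}^n\rho(Y_i)\ \ge\ \E\prod_{i=1}^n\rho(X_i).
\end{equation}

\subsection{Exact optimality with a price per coefficient}

Let $\psi:\R\to[0,\infty)$ be continuous and even, and put $\Psi(y)=\sum_i\psi(y_i)$. We call $\psi$ a \emph{sparsity cost} if $z\mapsto\psi(\sqrt z)$ is concave. Examples are the hard thresholding cost $\min(y^2,\tau)$, the Huber function that arises from soft thresholding, $|y|^p$ for $0<p\le2$, and the code length proxy $\log(1+y^2)$.

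\begin{theorem}\label{thm:cost}
For every sparsity cost, every positive semidefinite $\Sigma$ and every $\theta\ge0$,
\begin{equation}\label{eq:cost}
\E e^{\theta\Psi(X)}\le\E e^{\theta\Psi(Y)}\qquad\text{and}\qquad
\E e^{-\theta\Psi(X)}\ge\E e^{-\theta\Psi(Y)}.
\end{equation}
If instead $z\mapsto\psi(\sqrt z)$ is convex, the second inequality is reversed.
\end{theorem}

So the KL basis minimizes $\theta^{-1}\log\E e^{\theta\Psi}$ for all real $\theta\ne0$ and all sparsity costs at once. Large positive $\theta$ penalizes rare expensive signals, negative $\theta$ rewards rare cheap ones, and $\theta\to0$ gives the mean. None of these criteria calls for a different basis.

\begin{corollary}\label{cor:lp}
Let $\Sigma\neq0$, $0<p\le2$ and $0\ne q\le p$. Then
\[
\big(\E\|X\|_p^q\big)^{1/q}\le\big(\E\|Y\|_p^q\big)^{1/q},
\]
where $\infty^{1/q}=0$ for $q<0$. For $2\le p<\infty$ and $0\ne q\le p$ the reverse inequality holds.
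\end{corollary}

To recover the Meyer--Pajor comparison of a section of the $\ell_p$ ball with a coordinate section, take $\psi(y)=|y|^p$ in the bound for $\E e^{-\Psi}$. Let $\Sigma=tP$ with $P$ an orthogonal projection, and send $t\to\infty$.

\subsection{Approximation with a fixed budget}

\subsubsection{Exponential moments for a single signal}

The error $\sigma_k$ is not separable. Its exponential moments can still be compared, with a loss that depends on neither the dimension nor the covariance.

\begin{theorem}\label{thm:budget}
For every positive semidefinite $\Sigma$, every $1\le k<n$, $\theta>0$ and $0<\eps<1$,
\begin{align}
\E e^{-\theta\sigma_k(Y)}&\le\sqrt{1+12k(1-k/n)}\ \E e^{-\theta\sigma_k(X)},\label{eq:budget1}\\
\E e^{(1-\eps)\theta\sigma_k(X)}&\le\frac{k+1}{\eps(1-\eps)}\ \E e^{\theta\sigma_k(Y)}.\label{eq:budget2}
\end{align}
\end{theorem}

In the proportional regime the logarithms of these moments are typically of order $n$. For fixed $\eps$, the prefactors change them by only $O(\log(k+1))$.

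\subsubsection{Exact optimality of the error exponents}

Now let $Y^{(1)},\dots,Y^{(M)}$ be independent copies of $Y$, as when a long signal is coded block by block. Keep the $Mk$ largest of all $Mn$ coefficients, and let $\Ec_M(Y)$ be the resulting squared error. Define $\Ec_M(X)$ in the same way.

\begin{theorem}\label{thm:exponents}
For every positive definite $\Sigma$, every $1\le k<n$ and every $D>0$,
\begin{align}
\limsup_{M\to\infty}\frac1M\log\Pro\big(\Ec_M(X)>MD\big)&\le\liminf_{M\to\infty}\frac1M\log\Pro\big(\Ec_M(Y)>MD\big),\label{eq:upper}\\
\limsup_{M\to\infty}\frac1M\log\Pro\big(\Ec_M(Y)\le MD\big)&\le\liminf_{M\to\infty}\frac1M\log\Pro\big(\Ec_M(X)\le MD\big).\label{eq:lower}
\end{align}
\end{theorem}

If the target $D$ is above the typical error, no basis makes the probability of missing it decay at a faster exponential rate than the KL basis does. If $D$ is below the typical error, no basis makes the probability of meeting it decay at a slower rate. The first statement uses the increasing weight $e^{\theta\min(x^2,\tau)}$, so it needs Theorem \ref{thm:product} beyond log-concave weights.

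\subsection{Unequal and grouped weights}

For weights $\rho_1,\dots,\rho_n$, define $m_i$ as in Theorem \ref{thm:product}. Let $s_i=-2m_i'/m_i$ be the variance at zero tilt.

\begin{theorem}\label{thm:unequal}
Suppose that all $m_i$ are finite on $(a_*,\infty)$ and that $s_1\ge\dots\ge s_n$ there. Let $A$ be symmetric with eigenvalues $a_1\ge\dots\ge a_n>a_*$, and let $d\mu=\prod_i\rho_i(x_i)\,dx$. If every $\rho_i$ is square-log-concave, then $Z(A)\ge\prod_jm_j(a_j)$. If every $\rho_i$ is square-log-convex, then $Z(A)\le\prod_jm_{n+1-j}(a_j)$.
\end{theorem}

For Gaussian weights these are Fiedler's bounds on the determinant of a sum \cite{Fie}. For indicators of intervals, $s_i$ increases with the length of the interval. Hence, if $r_1\ge\dots\ge r_n>0$ and $0<\lambda_1\le\dots\le\lambda_n$,
\begin{equation}\label{eq:box}
\Pro\big(|Y_i|\le r_i\text{ for all }i\big)\ge\prod_{i=1}^n\Pro\big(|X_i|\le r_i\big).
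\end{equation}
Vaaler's theorem on sections of the cube is a limiting case.

The same method applies when coefficients are kept or discarded in groups.

\begin{theorem}\label{thm:group}
Let $\beta\ge1$ be an integer, and suppose that $m(a)=\int_{\R^\beta}e^{-a\|x\|_2^2/2}\rho(\|x\|_2)\,dx$ is finite for $a>a_*$. Let $d\mu=\prod_{i=1}^n\rho(\|x_i\|_2)\,dx$ on $(\R^\beta)^n$, and let $A$ be a symmetric $n\beta\times n\beta$ matrix with eigenvalues $a_j>a_*$. If $\rho$ is square-log-concave, then $Z(A)\ge\prod_{j=1}^{n\beta}m(a_j)^{1/\beta}$. If $\rho$ is square-log-convex, the reverse inequality holds.
\end{theorem}

The case $\beta=2$ includes circular complex Gaussian signals and unitary bases.

\section{Examples}\label{sec:examples}

\paragraph{A weight that vanishes at the origin.} For $n=2$ and $\rho(x)=x^2$, Wick's formula gives $\E Y_1^2Y_2^2=\lambda_1\lambda_2+3\Sigma_{12}^2$. This exhibits both \eqref{eq:prob} and its equality case.

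\paragraph{Comparison with \v{S}id\'ak's bound.} Let $Y_1,Y_2$ have unit variances and correlation $0.8$, so that the eigenvalues are $0.2$ and $1.8$. For the square $[-\frac12,\frac12]^2$, the product of the marginal probabilities is about $0.147$, while \eqref{eq:box} gives about $0.214$. For $[-2,2]^2$ the two values are about $0.911$ and $0.864$. So neither bound implies the other. As the box shrinks, \eqref{eq:box} becomes exact to first order for every $\Sigma$, because $X$ and $Y$ have the same density at the origin.

\paragraph{Monotonicity of the cost is not enough.} Let $g\sim\Nn(0,1)$, $X=(g,0)$ and $Y=(g,g)/\sqrt2$. Then $\E N_\tau(X)=\Pro(g^2>\tau)$ and $\E N_\tau(Y)=2\Pro(g^2>2\tau)$. The second is smaller for large $\tau$. Thus the KL basis need not minimize the number of retained coefficients alone.

\section{Prior Art}\label{sec:prior}

Mallat and Zeitouni \cite{MZ} posed \eqref{eq:MZ} and proved it for $k=1$. The argument first replaces $Y$ by independent variables with the same marginals, and then applies majorization. An example of van Handel, recorded in \cite{MZ}, shows that the first step can fail for the smallest coefficient. Litvak and Tikhomirov \cite{LT} carried out that step up to a universal constant, which gives $\E\sigma_k(X)\le C\,\E\sigma_k(Y)$. Gao, Ji and Liu \cite{GJL} recently gave an approximate version by a correlation-gap argument. These results concern means. To our knowledge, optimality of the KL basis for exponential moments or for error exponents was not known.

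When $\Sigma$ is a multiple of a projection, the question is one about sections. Vaaler \cite{Vaa} proved that coordinate sections of the cube have the least volume. Meyer and Pajor \cite{MP} treated $\ell_p$ balls. Both proofs use Kanter's theory of peakedness \cite{Kan}. Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN} compared Laplace transforms and moments of $\ell_p$ norms of Gaussian vectors on subspaces, as well as Gaussian measures of sections of the cube. Theirs is the work closest to ours: the projection case of Corollary \ref{cor:lp}, and of the bound on $\E e^{-\theta\Psi}$ for $\psi=|y|^p$, is due to them. Gaussian mixtures are treated in \cite{ENT}, and \cite{NT} is a survey. Our contribution is to allow every spectrum, and to allow weights that are not unimodal, which peakedness does not reach.

Another family of inequalities fixes the marginals rather than the spectrum. It includes the inequalities of \v{S}id\'ak \cite{Sid} and Royen \cite{Roy}, and the Gaussian product inequality proved by Ouimet and Greaves \cite{OG}. For the particular weights $\rho=|x|^\alpha$, the last of these is stronger than \eqref{eq:prob}, by Hadamard's inequality. Van Handel's example shows that a comparison with the same marginals cannot hold for all square-log-concave weights, since these include the indicator of $\{|x|\ge r\}$.

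Several ingredients of our proof are known. Writing an anisotropic Gaussian weight as an average of linear tilts is the Hubbard--Stratonovich transform; see \cite{BB} for its use with spectral information. Driving the tilt by Brownian motion is Eldan's stochastic localization \cite{Eld}. Klartag \cite{Kla} steered such a process so that its center stays on a complex-analytic set, which is close in spirit to our orthogonal correction. Lemma \ref{lem:variance} is a weak form of the GHS inequality, studied in \cite{EMN}, and the moment inequality behind it goes back to Karlin, Proschan and Barlow \cite{KPB}. The step that we believe is new is Lemma \ref{lem:min}, together with its use along the spectral subspaces of $A$.

\section{Discussion}\label{sec:discussion}

We close the exposition with three questions that our results leave open.
\begin{itemize}
\item \textbf{The mean at a fixed budget.} The prefactors in Theorem \ref{thm:budget} do not tend to one as $\theta\to0$, so that theorem does not imply \eqref{eq:MZ}. The maximizing price in \eqref{eq:dual} depends on the signal, and this couples the coordinates.
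\item \textbf{From exponential moments to distributions.} We do not know whether $\Psi(X)$ is stochastically smaller than $\Psi(Y)$ for every sparsity cost. For subspaces and $\ell_p$ costs, this question was raised in \cite[Section 3.3]{BGMN}.
\item \textbf{Beyond products.} Theorem \ref{thm:master} applies to any even measure. It would be useful to find non-product examples for which it is sharp.
\end{itemize}

\section{Proofs}\label{sec:proofs}

We first prove Theorem \ref{thm:master}. The other results then follow from bounds on the tilted eigenvalues and from \eqref{eq:dual}.

\subsection{Tilting and partial minimization}

The function $\Lambda_a(h)$ is smooth on $(a_*,\infty)\times\R^n$, and $\nabla\Lambda_a(h)$ is the barycenter of the tilted measure. Differentiation under the integral gives
\begin{equation}\label{eq:HJ}
\partial_a\Lambda_a(h)=-\tfrac12\big(\tr C_a(h)+\|\nabla\Lambda_a(h)\|_2^2\big).
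\end{equation}
Since $\mu$ is even, we may replace $e^{\langle h,x\rangle}$ by $\cosh\langle h,x\rangle\ge1+\langle h,x\rangle^2/2$ in the definition of $\Lambda_a$. Hence $\Lambda_a$ is minimal at $0$. As $\mu$ is not supported on a hyperplane, $\Lambda_a(h)\to\infty$ when $\|h\|_2\to\infty$, and $C_a(h)$ is positive definite.

\begin{lemma}[Partial minimization]\label{lem:min}
Let $E\subset\R^n$ be a subspace of codimension $j$, where $1\le j<n$. For $h\in E$ define
\[
L_a(h)=\min_{\omega\in E^\perp}\Lambda_a(h+\omega).
\]
The minimum is attained at a unique point $p=p(a,h)\in h+E^\perp$, and $L$ is smooth in $(a,h)$. With derivatives in $h$ taken along $E$, we have $\nabla L_a(h)=\nabla\Lambda_a(p)$, the Hessian $\nabla^2L_a(h)$ is positive definite, and
\begin{equation}\label{eq:sub}
\partial_aL_a+\tfrac12\Delta L_a+\tfrac12\|\nabla L_a\|_2^2\ \ge\ -\tfrac12\sum_{i=1}^jc_i(a,p).
\end{equation}
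\end{lemma}

\begin{proof}
Existence and uniqueness follow from coercivity and strict convexity. The minimizer is characterized by $\nabla\Lambda_a(p)\in E$. Write $C=C_a(p)$ in blocks with respect to $E$ and $F=E^\perp$. The block $C_{FF}$ is invertible, so $p$ is smooth by the implicit function theorem. The derivative of its $F$-component with respect to $h$ is $-C_{FF}^{-1}C_{FE}$. Using $\nabla\Lambda_a(p)\in E$ in the chain rule, we obtain
\[
\partial_aL_a(h)=(\partial_a\Lambda_a)(p),\qquad\nabla L_a(h)=\nabla\Lambda_a(p),
\]
and
\[
\nabla^2L_a(h)=C_{EE}-C_{EF}C_{FF}^{-1}C_{FE}=\big((C^{-1})_{EE}\big)^{-1}.
\]
By \eqref{eq:HJ} the gradient terms cancel, and the left side of \eqref{eq:sub} equals $\frac12(\tr\nabla^2L_a-\tr C)$.

By Cauchy's interlacing theorem, the $i$th largest eigenvalue of $(C^{-1})_{EE}$ is at most the $i$th largest eigenvalue of $C^{-1}$, which is $1/c_{n+1-i}(a,p)$. Therefore
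\[
\tr\nabla^2L_a(h)\ge\sum_{i=1}^{n-j}c_{n+1-i}(a,p)=\tr C-\sum_{i=1}^jc_i(a,p).\qedhere
\]
\end{proof}

The next lemma concerns a single factor. It is proved in Appendix \ref{app:variance}.

\begin{lemma}[Variance under a tilt]\label{lem:variance}
Let $d\mu=\rho(\|x\|_2)\,dx$ on $\R^\beta$, and suppose that $m(a)=\int e^{-a\|x\|_2^2/2}d\mu$ is finite for $a>a_*$. For such $a$ put $s(a)=-2m'(a)/(\beta m(a))$, so that $C_a(0)=s(a)I$. If $\rho$ is square-log-concave, then $C_a(h)\preceq s(a)I$ for all $h$. If $\rho$ is square-log-convex, then $C_a(h)\succeq s(a)I$. Both inequalities are strict for $h\ne0$, unless $\rho(x)=ce^{bx^2}$ almost everywhere.
\end{lemma}

\subsection{Proof of the general bounds (Proof of Theorem \ref{thm:master})}

Let $u_1,\dots,u_n$ be orthonormal eigenvectors of $A$ for $a_1\ge\dots\ge a_n$. Let
\[
E_j=\operatorname{span}(u_{j+1},\dots,u_n),
\]
and let $P_j$ and $Q_j$ be the orthogonal projections onto $E_j$ and $E_j^\perp$. Take independent standard Brownian motions $B_1,\dots,B_n$ and set
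\[
H_a=\sum_{i=1}^nB_i\big((a-a_i)_+\big)\,u_i,\qquad a_n\le a\le a_1 .
\]
Then $H_{a_n}=0$. On the interval $[a_{j+1},a_j]$, the process $H_a$ lies in $E_j$ and moves as a standard Brownian motion in $E_j$.

Put $A_a=\sum_i\min(a_i,a)\,u_iu_i^{\mathsf T}$. Since $H_a\sim\Nn(0,aI-A_a)$,
\begin{equation}\label{eq:HS}
\E\,e^{\langle H_a,x\rangle-a\|x\|_2^2/2}=e^{-\langle A_ax,x\rangle/2},\qquad\text{and hence}\qquad\E\,e^{\Lambda_a(H_a)}=Z(A_a)<\infty .
\end{equation}
At the endpoints, $Z(A_{a_n})=e^{\Lambda_{a_n}(0)}$ and $Z(A_{a_1})=Z(A)$.

\subsubsection{The upper bound (part (b))}

For $a_{j+1}<a<a_j$ we have $\frac{d}{da}A_a=Q_j$. By \eqref{eq:HS} and Tonelli's theorem,
\begin{align}
\frac{d}{da}Z(A_a)&=-\frac12\int\|Q_jx\|_2^2\,e^{-\langle A_ax,x\rangle/2}\,d\mu(x)\nonumber\\
&=-\frac12\,\E\Big[e^{\Lambda_a(H_a)}\Big(\tr\big(Q_jC_a(H_a)\big)+\|Q_j\nabla\Lambda_a(H_a)\|_2^2\Big)\Big].\label{eq:deriv}
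\end{align}
Since $Q_j$ has rank $j$, the trace is at least the sum of the $j$ smallest eigenvalues of $C_a(H_a)$. Dropping the last term, which is nonnegative, gives
\[
\frac{d}{da}\log Z(A_a)\le-\frac12\sum_{i=1}^js_{n+1-i}(a).
\]
Integrate over $[a_n,a_1]$. The term $s_{n+1-i}$ is present exactly when $a<a_i$, which proves (b).

\subsubsection{The lower bound (part (a))}

Let $L^j$ be the function of Lemma \ref{lem:min} for the subspace $E_j$. For $E_n=\{0\}$ put $L^n_a(0)=\min\Lambda_a=\Lambda_a(0)$. Define
\[
I_j=\E\exp L^j_{a_j}(H_{a_j}),\qquad1\le j\le n .
\]
Then $I_n=e^{\Lambda_{a_n}(0)}$. Also $I_1\le Z(A)$, by \eqref{eq:HS} and $L^1\le\Lambda$. It therefore suffices to prove that
\begin{equation}\label{eq:step}
I_j\ge\exp\Big(-\frac12\int_{a_{j+1}}^{a_j}\sum_{i=1}^js_i(a)\,da\Big)\,I_{j+1},\qquad1\le j<n,
\end{equation}
because the product of these inequalities is (a).

Fix $j$, and write $\alpha=a_{j+1}$ and $\alpha'=a_j$. For $a\in[\alpha,\alpha']$ let
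\[
V_a=\exp\Big(L^j_a(H_a)+\frac12\int_\alpha^a\sum_{i=1}^js_i(t)\,dt\Big).
\]
It\^o's formula gives $dV_a=V_a\langle\nabla L^j_a(H_a),dH_a\rangle+V_a\,\delta(a,H_a)\,da$, where
\[
\delta=\partial_aL^j_a+\tfrac12\Delta L^j_a+\tfrac12\|\nabla L^j_a\|_2^2+\tfrac12\sum_{i=1}^js_i(a).
\]
By Lemma \ref{lem:min} and the hypothesis,
\begin{equation}\label{eq:delta}
\delta(a,h)\ge\frac12\sum_{i=1}^j\big(s_i(a)-c_i(a,p(a,h))\big)\ge0 .
\end{equation}

To take expectations we need uniform integrability. Let
\[
W_a=\int\exp\Big(\langle H_a,x\rangle-\frac{a-\alpha}2\|P_jx\|_2^2-\frac\alpha2\|x\|_2^2\Big)d\mu(x).
\]
For each $x$ the integrand is a martingale on $[\alpha,\alpha']$. By Tonelli's theorem $W$ is a martingale, with finite mean $Z(A_\alpha)$. Moreover
\[
e^{L^j_a(H_a)}\le e^{\Lambda_a(H_a)}\le W_a .
\]
Let $T_R$ be the first time $a\ge\alpha$ at which $\|H_a\|_2\ge R$, capped at $\alpha'$. Each $W_{T_R}$ is a conditional expectation of $W_{\alpha'}$, so the family $(V_{T_R})_R$ is uniformly integrable. The stochastic integral stopped at $T_R$ has a bounded integrand, and hence mean zero. Letting $R\to\infty$, with monotone convergence for the drift term, we get
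\begin{equation}\label{eq:ito}
\E V_{\alpha'}=\E V_\alpha+\E\int_\alpha^{\alpha'}V_a\,\delta(a,H_a)\,da\ \ge\ \E V_\alpha .
\end{equation}

Finally, $H_\alpha\in E_{j+1}$ and $E_j^\perp\subset E_{j+1}^\perp$, so $L^j_\alpha(H_\alpha)\ge L^{j+1}_\alpha(H_\alpha)$. Thus $\E V_\alpha\ge I_{j+1}$. Together with \eqref{eq:ito}, this gives \eqref{eq:step}. \qed

\subsection{Results for product weights (Proof of Theorems \ref{thm:product}, \ref{thm:unequal} and \ref{thm:group})}

\subsubsection{The inequalities}

In Theorem \ref{thm:unequal} the matrix $C_a(h)$ is diagonal. For square-log-concave weights, Lemma \ref{lem:variance} bounds its $i$th entry above by $s_i(a)$. Since $s_1\ge\dots\ge s_n$, it follows that $c_j(a,h)\le s_j(a)$. We also have
\[
\Lambda_{a_n}(0)=\sum_j\log m_j(a_n),\qquad-\frac12\int_{a_n}^{a_j}s_i(a)\,da=\log m_i(a_j)-\log m_i(a_n).
\]
So Theorem \ref{thm:master}(a) gives $Z(A)\ge\prod_jm_j(a_j)$. For square-log-convex weights, $c_j(a,h)\ge s_j(a)$, and part (b) gives the stated upper bound. Equal weights give the inequalities in Theorem \ref{thm:product}.

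In Theorem \ref{thm:group} the matrix $C_a(h)$ is block diagonal. Apply Theorem \ref{thm:master} in dimension $n\beta$, with every $s_j$ equal to the function $s$ of Lemma \ref{lem:variance}. The claim follows from $\Lambda_a(0)=n\log m(a)$ and $-s/2=\beta^{-1}(\log m)'$.

\subsubsection{The equality cases}

Diagonal matrices clearly give equality in Theorem \ref{thm:product}. Conversely, suppose that equality holds and that $\rho$ is not of the excluded form. It is enough to show that $E_j$ is a coordinate subspace whenever $a_{j+1}<a_j$, since then every spectral projection of $A$ is diagonal. Fix such a $j$ and some $a\in(a_{j+1},a_j)$. The law of $H_a$ has full support in $E_j$.

In the square-log-concave case, equality must hold in \eqref{eq:ito}. By continuity, $\delta(a,h)=0$ for all $h\in E_j$. By \eqref{eq:delta} and the strict part of Lemma \ref{lem:variance}, at least $j$ coordinates of $p(a,h)$ vanish. Since $\rho$ is even, the same coordinates of $\nabla\Lambda_a(p)=\nabla L^j_a(h)$ vanish. The Hessian of $L^j_a$ is invertible, so the range of $\nabla L^j_a$ is open in $E_j$. This open set lies in a finite union of coordinate subspaces of dimension $n-j$. Hence $E_j$ is one of them.

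In the square-log-convex case, \eqref{eq:deriv} forces
\[
\sum_i(Q_j)_{ii}\big(C_a(h)_{ii}-s(a)\big)=0\qquad\text{for all }h\in E_j .
\]
By Lemma \ref{lem:variance}, $h_i=0$ whenever $(Q_j)_{ii}>0$. There are at least $j$ such indices, so $E_j$ is again a coordinate subspace. \qed

\subsection{Separable costs (Proof of Theorem \ref{thm:cost} and Corollary \ref{cor:lp})}

For a bounded continuous weight we may take $a_*=0$. Then \eqref{eq:prob}, or its reverse, holds for positive definite $\Sigma$. It extends to singular $\Sigma$ by applying it to $\Sigma+\eps I$ and using weak convergence.

If $\psi$ is a sparsity cost, then $e^{-\theta\psi}$ is bounded, continuous and square-log-convex. This gives the second inequality in \eqref{eq:cost}. If $\psi(\sqrt z)$ is convex, the same weight is square-log-concave, which gives the reverse inequality. For the first inequality in \eqref{eq:cost}, use the bounded square-log-concave weight $e^{\theta\min(\psi,R)}$ and let $R\to\infty$ by monotone convergence.

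For the corollary, take $\psi(y)=|y|^p$ and $\gamma=q/p$. Integrate the comparison of $\E e^{-\theta\Psi}$ over $\theta$, using
\[
t^\gamma=\frac1{\Gamma(-\gamma)}\int_0^\infty e^{-\theta t}\frac{d\theta}{\theta^{1+\gamma}}\quad(\gamma<0),\qquad
t^\gamma=\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty(1-e^{-\theta t})\frac{d\theta}{\theta^{1+\gamma}}\quad(0<\gamma<1).
\]
The case $q=p$ follows by letting $q\uparrow p$. \qed

\subsection{A fixed budget (Proof of Theorem \ref{thm:budget})}

\subsubsection{Negative exponents}

By continuity we may assume that $\Sigma$ is positive definite. Let $\Pro_\tau$ be the law of $X$ reweighted by $e^{-\theta S_\tau(X)}$ and normalized. Under $\Pro_\tau$, the count $N_\tau$ is a sum of independent Bernoulli variables with parameters
\[
\frac{e^{-\theta\tau}\,\Pro(X_i^2>\tau)}{\E e^{-\theta\min(X_i^2,\tau)}} .
\]
Each parameter is continuous in $\tau$, equals $1$ at $\tau=0$, and tends to $0$ as $\tau\to\infty$. Choose $\tau$ so that the mean of $N_\tau$ is $k$. Its variance is then at most $k(1-k/n)$.

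By Darroch's theorem \cite{Dar}, a sum of independent Bernoulli variables with integer mean $k$ has its mode at $k$. Let $\pi_k=\Pro_\tau(N_\tau=k)$. Adding an independent uniform variable on $[-\frac12,\frac12]$ to $N_\tau$ gives a density bounded by $\pi_k$. Any such density has variance at least $1/(12\pi_k^2)$. Hence $\pi_k^{-2}\le1+12k(1-k/n)$.

Now \eqref{eq:dual} and Theorem \ref{thm:cost} give
\[
\E e^{-\theta\sigma_k(Y)}\le\E e^{-\theta(S_\tau(Y)-k\tau)}\le\E e^{-\theta(S_\tau(X)-k\tau)}
=\frac1{\pi_k}\E\big[e^{-\theta(S_\tau(X)-k\tau)}\mathbf 1_{\{N_\tau(X)=k\}}\big].
\]
On the event $N_\tau(X)=k$ we have $S_\tau(X)-k\tau=\sigma_k(X)$. This proves \eqref{eq:budget1}.

\subsubsection{Positive exponents}

For $y\in\R^n$ define
\[
U(\tau)=S_\tau(y)-(k+\eps)\tau,\qquad J(y)=\theta\int_0^\infty e^{\theta U(\tau)}d\tau .
\]
Let $\tau_*$ be the $(k+1)$st largest $y_i^2$. Then $\tau_*\le\sigma_k(y)$, so $U(\tau_*)=\sigma_k(y)-\eps\tau_*$ lies between $(1-\eps)\sigma_k(y)$ and $\sigma_k(y)$. The slope of $U$ is at least $1-\eps$ to the left of $\tau_*$. To the right it lies in $[-(k+1),-\eps]$. Integrating on both sides of $\tau_*$ yields
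\[
\frac{e^{(1-\eps)\theta\sigma_k(y)}}{k+1}\le J(y)\le\Big(\frac1{1-\eps}+\frac1\eps\Big)e^{\theta\sigma_k(y)}.
\]
Theorem \ref{thm:cost} and Tonelli's theorem give $\E J(X)\le\E J(Y)$, and \eqref{eq:budget2} follows. \qed

\subsection{Error exponents (Proof of Theorem \ref{thm:exponents})}

Applying \eqref{eq:dual} in dimension $Mn$ gives
\begin{equation}\label{eq:blockdual}
\Ec_M(Y)=\max_{\tau\ge0}\sum_{b=1}^M\big(S_\tau(Y^{(b)})-k\tau\big),
\end{equation}
and likewise for $X$.

We first show that small changes of $D$ are harmless. Fix $q>1$. Let $\kappa(c)$ be the $L^q$ norm, under $\Nn(0,\Sigma)$, of the density of $\Nn(0,c\Sigma)$ relative to $\Nn(0,\Sigma)$. Then $\kappa(c)\to1$ as $c\to1$. The error is homogeneous of degree two, so H\"older's inequality gives
\[
\Pro\big(c\,\Ec_M(Y)\in B\big)\le\kappa(c)^M\,\Pro\big(\Ec_M(Y)\in B\big)^{1-1/q}
\]
for every Borel set $B$. The same holds for $X$. Take logarithms, divide by $M$, and let $M\to\infty$, then $c\to1$, then $q\to\infty$. This shows that it suffices to prove \eqref{eq:upper} with $D$ replaced on the right by an arbitrary smaller number. Similarly, it suffices to prove \eqref{eq:lower} with $D$ replaced on the right by an arbitrary larger number.

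\subsubsection{The upper tail}

Let
\[
\mathcal I^X_\tau(t)=\sup_{\theta\ge0}\big(\theta t-\log\E e^{\theta S_\tau(X)}\big),
\]
and define $\mathcal I^Y_\tau$ in the same way. By Theorem \ref{thm:cost}, $\mathcal I^Y_\tau\le\mathcal I^X_\tau$. Fix $\eps>0$.

Outside an event whose probability decays faster than exponentially in $M$, all squared coefficients are at most $M^2$. The maximum in \eqref{eq:blockdual} is then attained in $[0,M^2]$. The sum is $Mn$-Lipschitz in $\tau$, so rounding $\tau$ to a multiple of $1/M$ changes it by at most $n$, which is below $\eps M$ for large $M$. A union bound over these $M^3+1$ values and Chernoff's inequality give
\[
\limsup_{M}\frac1M\log\Pro\big(\Ec_M(X)>MD\big)\le-\inf_{\tau\ge0}\mathcal I^X_\tau(D-\eps+k\tau).
\]
Cram\'er's theorem for half-lines \cite[Section 2.2]{DZ} states that, for every $t$,
\[
\lim_M\frac1M\log\Pro\Big(\sum_bS_\tau(Y^{(b)})\ge Mt\Big)=-\mathcal I^Y_\tau(t).
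\]
Take $t=D-\eps+k\tau$, use \eqref{eq:blockdual}, and optimize over $\tau$. This gives
\[
\liminf_M\frac1M\log\Pro\big(\Ec_M(Y)>M(D-2\eps)\big)\ge-\inf_{\tau\ge0}\mathcal I^Y_\tau(D-\eps+k\tau).
\]
Since $\mathcal I^Y_\tau\le\mathcal I^X_\tau$, we obtain \eqref{eq:upper}.

\subsubsection{The lower tail}

For $\theta,\nu\ge0$ put
\[
\Phi(\theta,\nu)=\theta D+\nu k+\sum_{i=1}^n\log\E e^{-\min(\theta X_i^2,\nu)} .
\]
This function is continuous, nonnegative on both axes, and zero at the origin. It tends to infinity at infinity, because the $i$th expectation is at least $(1+2\theta\lambda_i)^{-1/2}$. So it attains a minimum $\Phi_*\le0$. Write $T_\tau(x)=\sum_ix_i^2\mathbf 1_{\{x_i^2\le\tau\}}$, so that $S_\tau=T_\tau+\tau N_\tau$.

Suppose first that $\Phi_*<0$. A minimizer $(\theta,\nu)$ is then interior. Set $\tau=\nu/\theta$. By \eqref{eq:blockdual}, Chernoff's inequality and Theorem \ref{thm:cost},
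\begin{equation}\label{eq:chernoff}
\Pro\big(\Ec_M(Y)\le MD\big)\le\Big(e^{\theta(D+k\tau)}\,\E e^{-\theta S_\tau(Y)}\Big)^M\le e^{M\Phi_*}.
\end{equation}
Let $\widetilde\Pro$ be the law of $X$ reweighted by $e^{-\theta T_\tau-\nu N_\tau}$ and normalized. The variables $X_i^2$ have no atoms, so $\Phi$ is differentiable at the minimizer. The condition $\nabla\Phi=0$ reads $\widetilde\E T_\tau=D$ and $\widetilde\E N_\tau=k$.

Suppose next that $\Phi_*=0$. Then the bound $e^{M\Phi_*}$ in \eqref{eq:chernoff} is trivial. Put $\theta=\nu=0$ and $\widetilde\Pro=\Pro$, and choose $\tau$ with $\E N_\tau(X)=k$. The derivative of $t\mapsto\Phi(t,t\tau)$ at $0$ is nonnegative and equals $D-\E T_\tau(X)$. So $\widetilde\E T_\tau\le D$.

In both cases, let $G$ be the event that
\[
M(k-\eps)\le\sum_bN_\tau(X^{(b)})\le Mk\qquad\text{and}\qquad\Big|\sum_bT_\tau(X^{(b)})-M\,\widetilde\E T_\tau\Big|\le M\eps .
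\]
Under independent sampling from $\widetilde\Pro$, the probability of $G$ tends to $1/2$, by the central limit theorem and the law of large numbers. On $G$, every coefficient whose square exceeds $\tau$ is kept, so $\Ec_M(X)\le M(D+\eps)$. Undoing the reweighting gives, for large $M$,
\[
\Pro\big(\Ec_M(X)\le M(D+\eps)\big)\ge\Pro(G)\ge\tfrac14\,e^{M(\Phi_*-\eps(\theta+\nu))}.
\]
Letting $\eps\to0$ shows that $\liminf_M\frac1M\log\Pro(\Ec_M(X)\le MD')\ge\Phi_*$ for every $D'>D$. Together with \eqref{eq:chernoff}, this proves \eqref{eq:lower}. \qed

\appendix

\section{Proof of the variance bound (Lemma \ref{lem:variance})}\label{app:variance}

Fix $a>a_*$ and let $f(z)=\rho(\sqrt z)e^{-az/2}$. For integers $N\ge0$ put
\[
b_N=\frac1{\Gamma(N+\beta/2)}\int_0^\infty z^{N+\beta/2-1}f(z)\,dz\in(0,\infty),\qquad r_N=\frac{b_{N+1}}{b_N}.
\]
The average of $\langle h,u\rangle^{2N}/(2N)!$ over unit vectors $u\in\R^\beta$ equals
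\[
\frac{\Gamma(\beta/2)}{N!\,\Gamma(N+\beta/2)}\Big(\frac{\|h\|_2^2}4\Big)^N .
\]
Expanding $\cosh\langle h,x\rangle$ and integrating in polar coordinates therefore gives
\[
\Lambda_a(h)=\frac\beta2\log\pi+\ell(w),\qquad w=\frac{\|h\|_2^2}4,\qquad\ell(w)=\log\sum_{N\ge0}b_N\frac{w^N}{N!}.
\]
So $C_a(h)$ has the eigenvalue $\frac12\ell'(w)+w\ell''(w)$ along $h$, and the eigenvalue $\frac12\ell'(w)$ on $h^\perp$. Let $K$ be a random integer with $\Pro(K=N)$ proportional to $b_Nw^N/N!$. Differentiating the series shows that
\[
\ell'(w)=\E\,r_K,\qquad w\ell''(w)=\Cov(r_K,K),\qquad s(a)=r_0/2 .
\]
If $(r_N)$ is strictly decreasing, then for $w>0$ we have $\E r_K<r_0$ and $\Cov(r_K,K)\le0$. Hence $C_a(h)\prec s(a)I$. If $(r_N)$ is strictly increasing, these inequalities are reversed. If $f$ is almost everywhere an exponential function, then $(r_N)$ is constant and $C_a(h)=s(a)I$.

It remains to prove strict monotonicity when $f$ is not exponential. Suppose that $f$ is log-concave, and fix $N$. Choose $c,t>0$ so that $ce^{-tz}$ has the same values of $b_N$ and $b_{N+1}$ as $f$. The difference $d(z)=f(z)-ce^{-tz}$ then satisfies
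\[
\int_0^\infty z^{N+\beta/2-1}d(z)\,dz=\int_0^\infty z^{N+\beta/2}d(z)\,dz=0 .
\]
By log-concavity, the set $\{d\ge0\}$ is an interval. It is nonempty by the first identity. Call its endpoints $z_1\le z_2$. If $z_2=\infty$, then $(z-z_1)d(z)\ge0$ everywhere, and the two identities force $d=0$ almost everywhere, which is excluded. Hence $z_2<\infty$, and $(z-z_1)(z-z_2)d(z)$ is nonpositive and not almost everywhere zero. Integrating it against $z^{N+\beta/2-1}$ and using the two identities gives
\[
\int_0^\infty z^{N+\beta/2+1}d(z)\,dz<0 .
\]
For $ce^{-tz}$ the sequence $(b_N)$ is geometric, so this says that $b_{N+2}<b_{N+1}^2/b_N$. That is, $r_{N+1}<r_N$. If $f$ is log-convex, the set $\{d\le0\}$ is an interval, and the same argument applied to $-d$ gives $r_{N+1}>r_N$. \qed

\end{document}
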